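\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\res}{\operatorname*{res}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\title[Bethe ansatz by Liouville's theorem]
{The algebraic Bethe ansatz for $E_{\tau,\eta}(sl_2)$ by Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Felder and Varchenko on Bethe
eigenvectors for the elliptic quantum group $E_{\tau,\eta}(sl_2)$. The
unwanted terms are not computed. Their sum is governed by a quasi-periodic
function of the spectral parameter, which has no poles if the Bethe ansatz
equations hold, and therefore vanishes. The same argument gives the explicit
formula for the eigenvectors.
\end{abstract}
\maketitle

\section{Introduction}

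In the algebraic Bethe ansatz of Takhtadzhan and Faddeev \cite{TF}, one
applies a transfer matrix $T(w)=a(w)+d(w)$ to a vector
$\psi=b(t_1)\cdots b(t_m)v$ and moves $a$ and $d$ to the right. This produces
a multiple $\epsilon(w)\psi$ of the original vector and a number of
``unwanted'' terms, which have to be shown to cancel. Felder and Varchenko
\cite{FV2} carried out this program for the elliptic quantum group
$E_{\tau,\eta}(sl_2)$ of \cite{Fe,FV1}.

The usual proofs of the cancellation start from a closed formula for the
unwanted terms, and there are two standard ways to establish it. The first,
going back to \cite{TF}, is to compute one coefficient and obtain the others
by symmetry. This requires the linear independence of certain products of
$b$'s, which is proved in \cite{FV2} by a degeneration of a tensor product of
fundamental representations. The second is to write down all coefficients and
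verify them by induction, using an identity between them; see \cite{Sl} and
\cite[Appendix A]{KT} for the rational case. In the elliptic case this is an
addition formula for theta functions.

In this paper we dispense with the closed formula. Every unwanted term
contains the factor $b(w)$. After a change of normalization from $b$ to $B$,
we thus have
\[
T(w)\psi=\epsilon(w)\psi+B(w)X(w).
\]
The exchange relations show directly that $X$ is quasi-periodic in $w$ and that
its residues are multiples of those of $\epsilon$. The Bethe ansatz equations
say that these residues are zero, so $X=0$ by Liouville's theorem. We need no
symmetry lemma, no linear independence, no addition formula and no genericity
of $\tau$, $\eta$ or the module. Liouville's theorem is of course also the
source of the addition formulae. The saving comes from applying it to the
quantity that has to vanish.

That the Bethe ansatz equations express the regularity of the eigenvalue is
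classical \cite{Ba}, and is the starting point of Reshetikhin's analytic Bethe
ansatz \cite{Re}. It is also known that the unwanted coefficients, once
computed, can be written as residues of the wanted one; see, e.g., \cite{GR}.
Our normalization gives the exchange relations the shape they have in the
treatment of the eight-vertex model in \cite{TF}. What appears to be new is
the direct derivation of the residue property, and its use in place of the
closed formula.

Sect.\ \ref{smod} contains the definitions. In Sect.\ \ref{sbethe} we deduce
the main theorem of \cite{FV2} (Theorem \ref{main} below) from Lemma
\ref{key}, and state the formula of \cite{FV2} for the eigenvectors (Theorem
\ref{explicit}). Lemma \ref{key} and Theorem \ref{explicit} are proved in
Sect.\ \ref{sproofs}.

\section{Modules and exchange relations}\label{smod}

We use the conventions of \cite{FV2}. Let $\tau,\eta\in\C$,
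$\operatorname{Im}\tau>0$, and $\Gamma=\Z+\tau\Z$. Jacobi's function
$\theta$ is entire and odd, has simple zeros on $\Gamma$ and no others, and
obeys
\begin{equation}\label{theta}
\theta(x+1)=-\theta(x),\qquad
\theta(x+\tau)=-e^{-\pi i\tau-2\pi ix}\theta(x).
\end{equation}
Let $V$ have a basis $e[1],e[-1]$ of weights $1,-1$. The matrix
$R(z,\lambda)$ acts on $V\otimes V$. It fixes $e[s]\otimes e[s]$, $s=\pm1$,
and sends $e[s]\otimes e[-s]$ to
\[
\frac{\theta(s\lambda+2\eta)\theta(z)}{\theta(s\lambda)\theta(z-2\eta)}\,
e[s]\otimes e[-s]
+\frac{\theta(z-s\lambda)\theta(2\eta)}{\theta(s\lambda)\theta(z-2\eta)}\,
e[-s]\otimes e[s].
\]
A module over $E_{\tau,\eta}(sl_2)$ is a direct sum $W$ of finite dimensional
eigenspaces of a weight operator $h$, with a meromorphic weight-preserving
operator $L(z,\lambda)$ on $V\otimes W$ such that
\begin{multline}\label{RLL}
R^{(12)}(z-w,\lambda-2\eta h^{(3)})\,L^{(13)}(z,\lambda)\,
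L^{(23)}(w,\lambda-2\eta h^{(1)})\\
=L^{(23)}(w,\lambda)\,L^{(13)}(z,\lambda-2\eta h^{(2)})\,
R^{(12)}(z-w,\lambda).
\end{multline}
Write $L=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in the
basis $e[1],e[-1]$. On the space $\Fun(W)$ of meromorphic $W$-valued functions
of $\lambda$ we have the difference operators
\begin{gather*}
(a(z)f)(\lambda)=a(z,\lambda)f(\lambda-2\eta),\\
(b(z)f)(\lambda)=b(z,\lambda)f(\lambda+2\eta),\qquad
(d(z)f)(\lambda)=d(z,\lambda)f(\lambda+2\eta).
\end{gather*}
The operator $b(z)$ lowers the weight by $2$, while $a(z)$ and $d(z)$ preserve
it. The transfer matrix is $T(z)=a(z)+d(z)$, acting on functions of weight
zero.

Only three matrix elements of \eqref{RLL} will be used; cf.\
\cite[Sect.\ 3]{FV1}. The first is $b(w)b(t)=b(t)b(w)$. With $x=t-w$ and
$\mu=\lambda-2\eta h$, the other two are
\begin{align}
a(w)b(t)&=\frac{\theta(\lambda)}{\theta(\lambda-2\eta)}
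\left[\frac{\theta(x-2\eta)}{\theta(x)}\,b(t)a(w)
+\frac{\theta(2\eta)\theta(x+\lambda)}{\theta(x)\theta(\lambda)}\,b(w)a(t)
\right],\label{ab}\\
d(w)b(t)&=\frac{\theta(\mu)}{\theta(\mu-2\eta)}
\left[\frac{\theta(x+2\eta)}{\theta(x)}\,b(t)d(w)
-\frac{\theta(2\eta)\theta(x+\mu)}{\theta(x)\theta(\mu)}\,b(w)d(t)
\right].\label{db}
\end{align}

We consider modules containing a vector $v_0\in\Fun(W)$ of weight $\Lambda$
such that
\begin{equation}\label{hw}
\begin{gathered}
a(z)v_0=v_0,\qquad
d(z)v_0=\frac{\theta(\lambda-2\eta\Lambda)}{\theta(\lambda)}\,\Delta(z)\,v_0,
\\
\Delta(z)=\prod_{k=1}^n\frac{\theta(z-p_k)}{\theta(z-q_k)}.
\end{gathered}
\end{equation}
All highest weight modules treated in \cite{FV2} are of this kind. The basic
example \cite{FV1} is the tensor product of evaluation Verma modules
$V_{\Lambda_1}(z_1)\otimes\cdots\otimes V_{\Lambda_n}(z_n)$, with
$v_0=e_0\otimes\cdots\otimes e_0$, $\Lambda=\sum\Lambda_k$,
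$p_k=z_k+\eta(1-\Lambda_k)$ and $q_k=z_k+\eta(1+\Lambda_k)$.

\section{Bethe ansatz}\label{sbethe}

We first bring \eqref{ab} and \eqref{db} to a common form. Set
\[
B(w)=\theta(\lambda)\,b(w),\qquad a_+(w)=a(w),\qquad
a_-(w)=\frac{\theta(\lambda)}{\theta(\lambda-2\eta h)}\,d(w).
\]
The $B$'s commute, and $T=a_++a_-$ in weight zero. Put
$\lambda_+=\lambda-2\eta$ and $\lambda_-=\lambda-2\eta h+2\eta$. For any
scalar function $\phi$,
\begin{equation}\label{shift}
B(w)\,\phi(\lambda_\pm)=\phi(\lambda_\pm\pm2\eta)\,B(w).
\end{equation}
Multiplying \eqref{ab} by $\theta(\lambda-2\eta)$ and \eqref{db} by
$\theta(\lambda)\theta(\lambda+2\eta)/\theta(\mu)$, and using \eqref{shift},
we get
\begin{equation}\label{ex}
a_\pm(w)B(t)=\rho_\pm(t-w)\,B(t)\,a_\pm(w)+B(w)\,\sigma_\pm(t-w)\,a_\pm(t),
\end{equation}
where
\[
\rho_\pm(x)=\frac{\theta(x\mp2\eta)}{\theta(x)},\qquad
\sigma_\pm(x)=\frac{\theta(\pm2\eta)\,\theta(x+\lambda_\pm)}
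{\theta(x)\,\theta(\lambda_\pm)}.
\]

Let us say that $F(w)$ has \emph{multiplier} $M$ if $F(w+1)=F(w)$ and
$F(w+\tau)=MF(w)$. Liouville's theorem will be used in the following form:
\begin{equation}\label{liou}
\text{\emph{an entire function with multiplier $e^{2\pi i\nu}$,
$\nu\notin\Gamma$, is zero.}}
\end{equation}
Indeed, its Fourier coefficients obey
$(e^{2\pi ik\tau}-e^{2\pi i\nu})F_k=0$, $k\in\Z$. Below, a function of $w$ with
values in $\Fun(W)$ is meromorphic in $(w,\lambda)$, and its poles and
residues in $w$ are taken at a generic fixed $\lambda$.

\begin{lemma}\label{key}
Fix one of the signs $\pm$. Let $u\in\Fun(W)$ be a weight vector with
$a_\pm(w)u=\kappa_\pm(w)u$, where $\kappa_\pm$ is a meromorphic scalar function
of $w$ alone. Let $t_1,\dots,t_m$ be distinct modulo $\Gamma$, and not poles
of $b$ or $\kappa_\pm$. For $I\subset\{1,\dots,m\}$ put
\[
u_I=\prod_{j\in I}B(t_j)\,u,\qquad
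\epsilon^\pm_I(w)=\kappa_\pm(w)\prod_{j\in I}\rho_\pm(t_j-w).
\]
Then
\begin{equation}\label{act}
a_\pm(w)u_I=\epsilon^\pm_I(w)\,u_I+B(w)X^\pm_I(w)
\end{equation}
for a function $X^\pm_I$, whose weight exceeds that of $u_I$ by $2$, such that:
\begin{enumerate}
\item[(i)] $X^\pm_I$ has multiplier $e^{2\pi i\lambda_\pm}$;
\item[(ii)] modulo $\Gamma$, its only possible poles are simple poles at
$t_j$, $j\in I$, and
\[
\res_{w=t_j}X^\pm_I(w)
=-\Bigl(\res_{w=t_j}\epsilon^\pm_I(w)\Bigr)\,u_{I\setminus j}.
\]
\end{enumerate}
\end{lemma}

The proof, a one-step recursion, is given in Sect.\ \ref{sproofs}.

Now let $v_0$ obey \eqref{hw} with $\Lambda=2m$, and take $u=e^{c\lambda}v_0$,
$c\in\C$. The Lemma applies for both signs, with $\kappa_+=e^{-2\eta c}$ and
$\kappa_-=e^{2\eta c}\Delta(w)$, at points $t_j$ that are distinct modulo
$\Gamma$ and are not poles of $b$ or $\Delta$. Let $I=\{1,\dots,m\}$. Moving
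the factors $\theta(\lambda)$ to the right, we see that $\psi=u_I$ is the
vector of weight zero
\begin{equation}\label{psi}
\psi=b(t_1)\cdots b(t_m)\,v,\qquad
v=e^{c\lambda}\prod_{j=1}^m\theta(\lambda-2\eta j)\,v_0.
\end{equation}
Add the two formulae \eqref{act}. With $\epsilon=\epsilon_I^++\epsilon_I^-$
and $X=X_I^++X_I^-$, we obtain
\[
T(w)\psi=\epsilon(w)\psi+B(w)X(w).
\]
The functions $X_I^\pm$ have weight $2$, and in this weight
$\lambda_+=\lambda_-=\lambda-2\eta$. Hence $X$ has multiplier
$e^{2\pi i(\lambda-2\eta)}$. By (ii), its residue at $t_i$ is
$-u_{I\setminus i}$ times
\[
\res_{w=t_i}\epsilon(w)=\frac{\theta(2\eta)}{\theta'(0)}
\Bigl(e^{-2\eta c}\prod_{j\neq i}\rho_+(t_j-t_i)
-e^{2\eta c}\Delta(t_i)\prod_{j\neq i}\rho_-(t_j-t_i)\Bigr).
\]
If these $m$ numbers vanish, then $X$ is entire, and $X=0$ by \eqref{liou}.
Their vanishing follows from the equations \eqref{bae} below, so we have
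proved:

\begin{thm}\label{main}
Let $W$ be a module over $E_{\tau,\eta}(sl_2)$ with a vector $v_0$ obeying
\eqref{hw}, $\Lambda=2m\in2\Z_{\geq0}$. Suppose that $t_1,\dots,t_m$ are
distinct modulo $\Gamma$ and solve the Bethe ansatz equations
\begin{equation}\label{bae}
\prod_{j:j\neq i}\frac{\theta(t_j-t_i-2\eta)}{\theta(t_j-t_i+2\eta)}
\prod_{k=1}^n\frac{\theta(t_i-q_k)}{\theta(t_i-p_k)}=e^{4\eta c},
\qquad i=1,\dots,m.
\end{equation}
Then the vector \eqref{psi} satisfies $T(w)\psi=\epsilon(w)\psi$ identically
in $w$, where
\[
\epsilon(w)=e^{-2\eta c}\prod_{j=1}^m\frac{\theta(t_j-w-2\eta)}{\theta(t_j-w)}
+e^{2\eta c}\prod_{j=1}^m\frac{\theta(t_j-w+2\eta)}{\theta(t_j-w)}
\prod_{k=1}^n\frac{\theta(w-p_k)}{\theta(w-q_k)}.
\]
\end{thm}

As in \cite{FV2}, the statement presupposes that the operators $b(t_i)$ and
the factors in \eqref{bae} are defined. These factors are then non-zero, so
$\Delta$ is regular at each $t_i$, as required above.

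\medskip
\noindent\emph{Remark.} The classical formula for the unwanted terms is a
by-product of the Lemma:
\[
X_I^\pm(w)=\sum_{j\in I}\epsilon^\pm_{I\setminus j}(t_j)\,
\sigma_\pm(t_j-w)\,u_{I\setminus j},
\]
because both sides have the same multiplier and the same residues. We shall
not use it.

\medskip
The Lemma also yields the coordinates of $\psi$. The module $V_\Lambda(z)$ has
a basis $e_0,e_1,\dots$, with $he_k=(\Lambda-2k)e_k$. By its definition
\cite[Sect.\ 4]{FV1}, we have, with $q=z+\eta(1+\Lambda)$,
\begin{equation}\label{verma}
B(w)e_k=-\theta(2\eta)\,
\frac{\theta(\lambda+w-q+2\eta(k+1))}{\theta(w-q)}\,e_{k+1}.
\end{equation}

\begin{thm}\label{explicit}
Let $W=V_{\Lambda_1}(z_1)\otimes\cdots\otimes V_{\Lambda_n}(z_n)$, and let
$t_1,\dots,t_m$ be distinct from each other and from $q_1,\dots,q_n$ modulo
$\Gamma$. Then the vector \eqref{psi} is
\begin{align*}
\psi={}&(-\theta(2\eta))^m e^{c(\lambda+2\eta m)}
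\sum_{I_1,\dots,I_n}\ \prod_{k<l}\ \prod_{i\in I_k}
\Biggl(\frac{\theta(t_i-p_l)}{\theta(t_i-q_l)}
\prod_{j\in I_l}\frac{\theta(t_i-t_j-2\eta)}{\theta(t_i-t_j)}\Biggr)\\
&\times\prod_{k=1}^n\prod_{j\in I_k}
\frac{\theta\bigl(\lambda+t_j-q_k+2\eta m_k
-2\eta\sum_{l>k}(\Lambda_l-2m_l)\bigr)}{\theta(t_j-q_k)}\;
e_{m_1}\otimes\cdots\otimes e_{m_n}.
\end{align*}
Here $(I_1,\dots,I_n)$ runs over the decompositions of $\{1,\dots,m\}$ into
disjoint, possibly empty, subsets, and $m_k=|I_k|$.
\end{thm}

In \cite{FV2} the constant in front is $(-1)^m$. This corresponds to dividing
$v$ by $\theta(2\eta)^m$, as is done there in the calculation preceding the
main theorem.

\section{Proofs}\label{sproofs}

\begin{proof}[Proof of Lemma \ref{key}]
We omit the sign from $a_\pm,\rho_\pm,\sigma_\pm,\epsilon^\pm_I,X^\pm_I$, and
start from $X_\emptyset=0$. Suppose that $X_I$ has been found. Let
$J=I\cup l$, $l\notin I$, and $t=t_l$. By \eqref{act}, the function $a(w)u_I$
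is regular at $w=t$, so we may apply \eqref{ex} to $u_I$. Since the $B$'s
commute, this gives \eqref{act} for $J$, with
\[
X_J(w)=\rho(t-w)\,B(t)X_I(w)+\sigma(t-w)\,a(t)u_I .
\]

(i) By \eqref{theta}, the functions $\rho(t-w)$ and $\sigma(t-w)$ have
multipliers $e^{\mp4\pi i\eta}$ and $e^{2\pi i\lambda_\pm}$. By \eqref{shift},
$B(t)X_I$ has multiplier $e^{2\pi i(\lambda_\pm\pm2\eta)}$. Thus both terms of
$X_J$ have multiplier $e^{2\pi i\lambda_\pm}$.

(ii) The possible poles of $X_J$ are visibly simple and lie at $t_j$,
$j\in J$, modulo $\Gamma$. At $t_j$, $j\in I$, the second term is regular. So
in passing from $I$ to $J$, both sides of the residue formula are multiplied
by $\rho(t-t_j)B(t)$. At $w=t$, the residues of $\rho(t-w)$ and $\sigma(t-w)$
are opposite, as $\theta$ is odd. Calling the first one $r$, and using
\eqref{act} at $w=t$, we find
\[
\res_{w=t}X_J(w)=r\bigl(B(t)X_I(t)-a(t)u_I\bigr)=-r\,\epsilon_I(t)\,u_I
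=-\Bigl(\res_{w=t}\epsilon_J(w)\Bigr)u_I.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Write $W=V_{\Lambda_1}(z_1)\otimes W'$. By the definition of the tensor
product \cite[Sect.\ 2]{FV1}, $b(z,\lambda)$ acts on $W$ as
\[
a(z,\lambda-2\eta h^{(2)})\otimes b(z,\lambda)
+b(z,\lambda-2\eta h^{(2)})\otimes d(z,\lambda),
\]
where $h^{(2)}$ is the weight of the second factor after the action. For
$f\in\Fun(V_{\Lambda_1}(z_1))$ and $g\in\Fun(W')$ of weight $\omega$, set
$(f*g)(\lambda)=f(\lambda-2\eta\omega)\otimes g(\lambda)$. Then
$b(f*g)=af*bg+bf*dg$. Multiplying by $\theta(\lambda)$, and noting that
$(\theta(\lambda)f)*g=f*(\theta(\lambda-2\eta h)g)$, we get
\begin{equation}\label{cop}
B(w)(f*g)=a_+(w)f*B(w)g+B(w)f*a_-(w)g.
\end{equation}

We apply Lemma \ref{key} with the sign $+$ to $u=e_0$, and with the sign $-$
to $u'=e_0\otimes\cdots\otimes e_0\in W'$. By \eqref{hw}, $\kappa_+=1$ and
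$\kappa_-(w)=\prod_{k\geq2}\theta(w-p_k)/\theta(w-q_k)$. We claim that, for
$S\subset\{1,\dots,m\}$,
\begin{equation}\label{two}
\begin{gathered}
\prod_{j\in S}B(t_j)\,(u*u')=\sum_{I\sqcup J=S}C_{I,J}\,u_I*u'_J,\\
C_{I,J}=\prod_{i\in I}\Bigl(\kappa_-(t_i)\prod_{j\in J}\rho_+(t_i-t_j)\Bigr).
\end{gathered}
\end{equation}
This is the analogue of the two-component formula of Izergin and Korepin
\cite{IK}. Since $\rho_+(-x)=\rho_-(x)$, the coefficients obey
\begin{equation}\label{rec}
C_{I,J\cup l}=C_{I,J}\,\epsilon_I^+(t_l),\qquad
C_{I\cup l,J}=C_{I,J}\,\epsilon_J^-(t_l).
\end{equation}

The claim is trivial for $S=\emptyset$. Assume it for $S$, apply $B(w)$, and
use \eqref{cop} and \eqref{act}. By \eqref{rec}, the wanted terms give the
right-hand side of \eqref{two} for the set of points enlarged by $w$. The
remainder is $U(w,w)$, where
\[
U(z,w)=\sum_{I\sqcup J=S}C_{I,J}
\Bigl(B(z)X_I^+(w)*B(z)u'_J+B(z)u_I*B(z)X_J^-(w)\Bigr).
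\]
Fix a generic $z$. By (i) and \eqref{shift}, every term of $U$, as a function
of $w$, has multiplier $e^{2\pi i(\lambda-2\eta h^{(2)})}$. By (ii), the
residue of $U$ at $w=t_l$, $l\in S$, is a linear combination of the vectors
$-B(z)u_I*B(z)u'_J$, $I\sqcup J=S\setminus l$. By \eqref{rec}, the
coefficients are
\begin{multline*}
C_{I\cup l,J}\res_{w=t_l}\epsilon^+_{I\cup l}(w)
+C_{I,J\cup l}\res_{w=t_l}\epsilon^-_{J\cup l}(w)\\
=C_{I,J}\,\epsilon_I^+(t_l)\,\epsilon_J^-(t_l)
\res_{w=t_l}\bigl(\rho_+(t_l-w)+\rho_-(t_l-w)\bigr)=0.
\end{multline*}
So $U$ is entire in $w$, and \eqref{liou}, applied in each eigenspace of
$h^{(2)}$, gives $U=0$. This proves \eqref{two}.

For a single factor, \eqref{verma} gives
\[
\prod_{j\in I}B(t_j)\,e_0=(-\theta(2\eta))^{|I|}\prod_{j\in I}
\frac{\theta(\lambda+t_j-q+2\eta|I|)}{\theta(t_j-q)}\;e_{|I|}.
\]
Finally, $\psi=e^{c(\lambda+2\eta m)}B(t_1)\cdots B(t_m)v_0$, and the theorem
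follows from \eqref{two} by induction on $n$. The shifts of $\lambda$ by
$-2\eta\sum_{l>k}(\Lambda_l-2m_l)$ come from the definition of $*$.
\end{proof}

\end{document}
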